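# The Hofmann–Seal adjunction without associativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Seal's main theorem states that the $V$-power-enriched monads form a reflective subcategory of the associative lax extensions of monads to $V$-relations. We prove reflectivity among *all* lax extensions, over every unital quantale. This also repairs the original statement, because Kleisli extensions need not be associative. The reflector is built from injective lax algebras, which we show are monadic over sets for every lax extension. As a consequence, a category of lax algebras is a category of Kleisli monoids exactly when it has enough injectives. For topological spaces valued in a commutative completely distributive quantale, this holds exactly when the tensor preserves codirected meets.

## 1. Introduction

Let $V=(V,\otimes,k)$ be a unital quantale, not necessarily commutative. We write $T$ for a monad $(T,e,m)$ on $\mathbf{Set}$ together with a lax extension $\hat T$ to $V$-relations, and $\mathcal C_T$ for its category of lax algebras. The extension is *associative* if $\hat T$ preserves composition and $\hat T\hat Tr\cdot m^\circ=m^\circ\cdot\hat Tr$ for all $r$.

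Let $\mathbf{PE}_V$ be the category of $V$-power-enriched monads. For $S\in\mathbf{PE}_V$, let $GS$ be its Kleisli extension and $S\text{-}\mathbf{Mon}$ its category of Kleisli monoids. Section 2 recalls the definitions.

### Previous results

Hofmann and Seal [HS] consider the category $V\text{-}\mathbf{LaxExt}$ of associative lax extensions. Its morphisms $\alpha:R\to T$ are the monad morphisms satisfying

$$(m_Y\cdot T\alpha_Y)^\circ\cdot\hat Tr=\hat T\hat Rr\cdot(m_X\cdot T\alpha_X)^\circ\cdot\hat T1_X\qquad(r:X\nrightarrow Y).\tag{1}$$

Their Theorem 4.2.6 states that $G:\mathbf{PE}_V\to V\text{-}\mathbf{LaxExt}$ is fully faithful, with left adjoint the presheaf monad $T\mapsto\Pi_T$. (It is phrased for all monads under the $V$-powerset monad, but $G$ is constructed only for power-enriched ones.) They also show $\mathcal C_T\cong\Pi_T\text{-}\mathbf{Mon}$ for associative $T$.

The theorem needs a correction. The proof of [HS, Theorem 3.6.2] that $GS$ is associative tacitly assumes that convolutions of unitary relations are unitary. Proposition 6.1 below gives a counterexample.

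Monadicity of injectives is due to Day [D] for topological spaces, Hofmann [H2] for strict topological theories, and Seal [S] for Kleisli monoids. These results cover the associative case. Sufficient conditions for lax algebras to be Kleisli monoids appear in [SS] and [MT, IV.2].

Later work treats quantaloids [T], monads on enriched categories [LT2], and predicate liftings [GHNSW]. To my knowledge, neither the reflection nor the monadicity theorem was known for arbitrary lax extensions.

### New results

A *lax morphism* $\alpha:R\to T$ is a monad morphism with $\hat Rr(\mathfrak x,\mathfrak y)\le\hat Tr(\alpha\mathfrak x,\alpha\mathfrak y)$. It induces the algebraic functor $\alpha^*:\mathcal C_T\to\mathcal C_R$, given by $(X,a)\mapsto(X,a\cdot\alpha_X)$.

An *embedding* is an initial one-to-one morphism. An *injective* is an object that is injective for embeddings and whose underlying preorder is antisymmetric. A category has *enough injectives* if every object has an initial morphism into an injective.

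Let $\mathbf{Ext}_V$ have **all** lax extensions as objects. Its morphisms are the lax morphisms $\alpha$ for which $\alpha^*$ preserves injectives.

Call $T$ *weakly associative* if $\hat T$ preserves composition and
$$\hat T\hat Tr\cdot m^\circ\cdot\hat T1=m^\circ\cdot\hat Tr .$$
This equation is (1) for $\alpha=1$. Associative extensions and Kleisli extensions are weakly associative.

**Theorem A.** *Let $V$ be any unital quantale.*

1. *The functor $G:\mathbf{PE}_V\to\mathbf{Ext}_V$ is fully faithful and has a left adjoint $F$.*
2. *Between weakly associative extensions, the morphisms of $\mathbf{Ext}_V$ are exactly the monad morphisms satisfying (1), and on these extensions $FT\cong\Pi_T$. In particular, $V\text{-}\mathbf{LaxExt}$ is a full subcategory of $\mathbf{Ext}_V$, and $F$ extends the Hofmann–Seal construction.*
3. *The unit $\eta:T\to GFT$ induces a full embedding $\eta^*:FT\text{-}\mathbf{Mon}\to\mathcal C_T$. It is an isomorphism if and only if some lax morphism from $T$ to a weakly associative extension induces an isomorphism of categories of lax algebras.*

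Section 6 shows that part 1 fails if only associative objects are admitted. It also fails if all lax morphisms are admitted.

**Theorem B.** *For every lax extension $T$, the injectives of $\mathcal C_T$, with left adjoint morphisms, form the category of algebras of a monad $I_T\in\mathbf{PE}_V$. The following are equivalent:*

1. *$\mathcal C_T$ is equivalent to $\mathcal C_{T'}$ for a weakly associative extension $T'$ over some quantale;*
2. *$\mathcal C_T$ has enough injectives;*
3. *$\mathcal C_T$ is concretely isomorphic to $I_T\text{-}\mathbf{Mon}$.*

More generally, Theorem 4.3 characterizes categories of Kleisli monoids intrinsically.

For completely distributive $V$, the ultrafilter monad $U$ has the lax extension
$$\hat Ur(\mathfrak x,\mathfrak y)=\bigwedge_{A\in\mathfrak x,\,B\in\mathfrak y}\ \bigvee_{x\in A,\,y\in B}r(x,y).$$
Its lax algebras are the $V$-valued topological (or approach) spaces [LT1, §3].

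**Theorem C.** *For commutative completely distributive $V$, the following are equivalent:*

1. *$\mathcal C_U$ satisfies the conditions of Theorem B;*
2. *each map $w\otimes-$ preserves codirected meets;*
3. *$\hat U$ is associative.*

Thus, for a left-continuous t-norm that is not continuous, no associative extension of any monad over any quantale presents these spaces. The implication 2⇒3 is essentially in [H1]. The new implication is 1⇒2.

We use the axiom of choice. As in [HS], categories of monads are understood as metacategories.

## 2. Preliminaries

### Lax algebras

Relations compose by $(s\cdot r)(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$. For maps $f,g$ we have $(g^\circ\cdot r\cdot f)(x,y)=r(fx,gy)$. A lax extension is a monotone assignment $r\mapsto\hat Tr$ satisfying:

- **(E1)** $1\le\hat T1$ and $\hat Ts\cdot\hat Tr\le\hat T(s\cdot r)$;
- **(E2)** $\hat T(g^\circ\cdot r\cdot f)=(Tg)^\circ\cdot\hat Tr\cdot Tf$;
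- **(E3)** $r(x,y)\le\hat Tr(ex,ey)$ and $\hat T\hat Tr(\mathfrak X,\mathfrak Y)\le\hat Tr(m\mathfrak X,m\mathfrak Y)$.

By (E1), $\hat T1\cdot\hat Tr=\hat Tr=\hat Tr\cdot\hat T1$. Since $\hat T1_{TX}\le\hat T\hat T1_X$, (E3) gives
$$\hat T1_{TX}\cdot m^\circ\cdot\hat T1_X=m^\circ\cdot\hat T1_X.\tag{2}$$

A lax algebra is a set $X$ with a relation $a:TX\nrightarrow X$ such that
$$k\le a(ex,x),\qquad \hat Ta(\mathfrak X,\mathfrak y)\otimes a(\mathfrak y,z)\le a(m\mathfrak X,z).$$
A morphism $f:(X,a)\to(Y,b)$ satisfies $a\le f^\circ\cdot b\cdot Tf$. The category $\mathcal C_T$ is topological over $\mathbf{Set}$, with initial structures $\bigwedge_i f_i^\circ\cdot b_i\cdot Tf_i$ [MT, III.3].

The underlying $V$-category is $a_0(x,y)=a(ex,y)$, and $x\le y$ means $k\le a_0(x,y)$. Algebraic functors preserve $a_0$ and initial sources. Taking $\mathfrak X=Te(\mathfrak x)$ and $\mathfrak X=e(\mathfrak x)$ gives
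$$\hat Ta_0(\mathfrak x,\mathfrak y)\otimes a(\mathfrak y,z)\le a(\mathfrak x,z),\qquad a(\mathfrak x,y)\otimes a_0(y,z)\le a(\mathfrak x,z).\tag{3}$$
If $f\le g$ pointwise, then $k\le\hat Ta_0(Tf\mathfrak z,Tg\mathfrak z)$ by (E1) and (E2). Hence
$$f\le g,\ y\le z\quad\Longrightarrow\quad a(Tg\mathfrak z,y)\le a(Tf\mathfrak z,z).\tag{4}$$

For $\varphi:TX\nrightarrow Y$ put
$$\varphi^\#=\hat T\varphi\cdot m^\circ\cdot\hat T1_X,\qquad\bar\varphi=e^\circ\cdot\varphi^\#\ge\varphi .$$
By (3), a lax algebra satisfies $a\cdot\hat T1=a$. Its axioms can therefore be written $e^\circ\le a$ and $a\cdot a^\#\le a$. They imply $\bar a=a$.

### Power-enriched monads

For an algebra $(A,h)$ of a monad $S$, each $t\in SX$ defines an operation $t^A(f)=h(Sf(t))$ on maps $f:X\to A$. In a free algebra we write $t[f]$. Monad morphisms $S\to S'$ correspond bijectively to concrete functors $\mathbf{Set}^{S'}\to\mathbf{Set}^S$ [M].

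The algebras of the $V$-powerset monad $P_V$ are the *$V$-modules*: complete lattices with a right action $*$ of $V$ that preserves joins in each variable [HS, §3.1]. Define $\hom$ by $x*v\le y\iff v\le\hom(x,y)$. For a module homomorphism $u$,
$$\bigvee_x x*\hom(x,y)=y,\qquad\bigvee_x\hom(s,ux)\otimes\hom(x,y)=\hom(s,uy).\tag{5}$$

A monad morphism $P_V\to S$ makes every $S$-algebra a $V$-module. The monad is *$V$-power-enriched* if $f\le g$ implies $t[f]\le t[g]$. Morphisms of $\mathbf{PE}_V$ are monad morphisms under $P_V$. Restriction along $P=P_2\to P_V$ gives an object of $\mathbf{PE}_2$ with the same order.

For $S\in\mathbf{PE}_V$, every operation $t^A$ is monotone. Indeed, for $f\le g$, apply $h$ to $t[ef]\le t[ef\vee eg]$.

A *Kleisli monoid* is a map $\nu:X\to SX$ with $e\le\nu$ and $(\nu x)[\nu]\le\nu x$. Morphisms satisfy $Sf\cdot\nu\le\nu'\cdot f$. The *Kleisli extension* $GS$ is
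$$\check Sr(s,t)=\hom(s,t[r^\flat]),\qquad r^\flat(y)=\bigvee_x e(x)*r(x,y).$$
It is a lax extension and preserves composition [HS, Proposition 3.5.1].

The next two lemmas adapt constructions of [HS] to weak associativity.

**Lemma 2.1.** *$GS$ is weakly associative, and $a(s,x)=\hom(s,\nu x)$ defines an isomorphism $S\text{-}\mathbf{Mon}\cong\mathcal C_{GS}$.*

*Proof.* For $\varphi:SX\nrightarrow Y$ put $\nu_\varphi(y)=m(\varphi^\flat y)=\bigvee_s s*\varphi(s,y)$. By (5),
$$\varphi^\#(s,t)=\bigvee_{\Phi\in SSX}\hom(s,m\Phi)\otimes\hom(\Phi,t[\varphi^\flat])=\hom(s,t[\nu_\varphi]).$$
For $\varphi=\check Sr$ we have $\nu_\varphi(t)=t[r^\flat]$, so $\Psi[\nu_\varphi]=(m\Psi)[r^\flat]$. This proves weak associativity.

A lax algebra satisfies $a=\bar a=\hom(-,\nu_a-)$. Conversely, if $a=\hom(-,\nu-)$, then $\nu_a=\nu$ and $(a\cdot a^\#)(s,x)=\hom(s,(\nu x)[\nu])$. So the axioms correspond. Finally, $\hom(s,\nu x)\le\hom(Sf(s),\nu'fx)$ holds for all $s$ exactly when $Sf(\nu x)\le\nu'fx$. ∎

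Call $\varphi$ *unitary* if $\bar\varphi=\varphi$.

**Lemma 2.2.** *Let $T$ be weakly associative. Then $\bar\varphi^{\,\#}=\varphi^\#$ for all $\varphi$. The unitary relations $TX\nrightarrow1$ form a monad $\Pi=\Pi_T\in\mathbf{PE}_V$. The formula $\iota\mathfrak x=\hat T1(-,\mathfrak x)$ defines a monad morphism $T\to\Pi$, and*
$$\hom(\iota\mathfrak x,\psi)=\psi(\mathfrak x),\qquad\bigvee_{\mathfrak x}\iota\mathfrak x*\varphi(\mathfrak x)=\bar\varphi,\qquad(\iota\mathfrak y)[r^\flat]=\hat Tr(-,\mathfrak y)\tag{6}$$
*for $\psi\in\Pi X$ and arbitrary $\varphi:TX\nrightarrow1$. Hence $\hat Tr(\mathfrak x,\mathfrak y)=\check\Pi r(\iota\mathfrak x,\iota\mathfrak y)$. Moreover, $\iota^*:\mathcal C_{G\Pi}\to\mathcal C_T$ is an isomorphism.*

*Proof.* For a map $p:Z\to TY$ and $r:X\nrightarrow Y$, (E2) and weak associativity give
$$(p^\circ\cdot\hat Tr)^\#=(m\cdot Tp)^\circ\cdot\hat Tr.\tag{7}$$
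So $p^\circ\cdot\hat Tr$ is unitary, and $(e^\circ\cdot\hat Tr)^\#=\hat Tr$. For $\varphi:TX\nrightarrow Y$ and $\psi:TY\nrightarrow Z$, using also (2),
$$\begin{aligned}
(\psi\cdot\varphi^\#)^\#&=\hat T\psi\cdot\hat T\hat T\varphi\cdot(Tm)^\circ\cdot\hat T\hat T1\cdot m^\circ\cdot\hat T1\\
&=\hat T\psi\cdot\hat T\hat T\varphi\cdot m_{TX}^\circ\cdot\hat T1_{TX}\cdot m^\circ\cdot\hat T1\\
&=\hat T\psi\cdot m_Y^\circ\cdot\hat T\varphi\cdot m^\circ\cdot\hat T1=\psi^\#\cdot\varphi^\#.
\end{aligned}$$
Taking $\psi=e^\circ\cdot\hat T1$ gives $\bar\varphi^{\,\#}=\varphi^\#$. Thus $\varphi\mapsto\bar\varphi$ is a closure operator. The same identities show that unitary relations form a category, with composition $\psi\cdot\varphi^\#$ and identities $e^\circ\cdot\hat T1$.

By (E2), closure is computed column by column. So unitary relations $TX\nrightarrow Y$ are maps $Y\to\Pi X$, and $\Pi$ is a monad with $\psi[\varphi]=\psi\cdot\varphi^\#$. By (7), $r\mapsto e^\circ\cdot\hat Tr$ and $\iota$ define monad morphisms from $P_V$ and $T$, and the last identity in (6) holds.

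The join of the columns of a unitary $\varphi$, weighted by $w:Y\nrightarrow1$, is $e^\circ\cdot\hat Tw\cdot\varphi^\#=\overline{w\cdot\varphi}$. So the order on $\Pi X$ is pointwise, $\Pi$ is power-enriched, and $\psi'*v\le\psi$ means $\psi'\otimes v\le\psi$. Since $\psi\cdot\hat T1=\psi$, the first identity in (6) follows. It implies the second.

Lax algebra structures are exactly the unitary $a$ with $e^\circ\cdot\hat T1\le a$ and $a\cdot a^\#\le a$, that is, the Kleisli monoids of $\Pi$. Morphisms correspond because $\Pi f(\psi)=\psi\cdot(Tf)^\circ\cdot\hat T1$. By (6) and Lemma 2.1, this correspondence is $\iota^*$. ∎

For associative $T$ and unitary $\varphi$, we have $\varphi^\#=\hat T(\varphi\cdot\hat T1)\cdot m^\circ=\hat T\varphi\cdot m^\circ$. So $\Pi_T$ is then the monad of [HS].

## 3. Injectives are always algebras

Presheaves on $TX$ do not suffice for general $T$, as Example 7.1 will show. We use instead the operations that least extensions define on injectives. The link between injectivity and Kan extensions is due to Escardó [E]; see also [ASV]. Forming a monad from operations follows Lawvere and Linton; see [M].

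Let $\mathcal C$ be topological over $\mathbf{Set}$, with unique initial lifts and only a set of structures on each set. Suppose each object carries a preorder. Call $\mathcal C$ *admissible* if the following hold.

- **(O)** Morphisms are monotone. For an initial source $(f_i)$, if $f_ix\le f_iy$ for all $i$, then $x\le y$.
- **(L)** A map $f:C\to D$ is a morphism if, for each $x\in C$, some morphism $g\ge f$ satisfies $gx\le fx$.
- **(B)** For each set $X$ there is an object on $X+\{\infty\}$ in which $X$ is a discrete subspace, $\{\infty\}$ is an indiscrete subspace, and $\infty$ is a greatest element.

**Proposition 3.1.** *Every $\mathcal C_T$ is admissible, and $(X,a)\mapsto(X,a_0)$ sends injectives to injective $V$-categories.*

*Proof.* The formula for initial structures gives (O), and (4) gives (L).

For a $V$-category $(X,d)$ put $\tilde d(\mathfrak x,y)=\hat Td(\mathfrak x,ey)$. This is a lax algebra, because
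$$\hat T\tilde d(\mathfrak X,\mathfrak y)=\hat T\hat Td(\mathfrak X,Te\,\mathfrak y)\le\hat Td(m\mathfrak X,\mathfrak y).$$
By (E2), (E3) and (3), $d\mapsto\tilde d$ is left adjoint to $a\mapsto a_0$. It preserves embeddings by (E2). Hence its right adjoint preserves injectives, as in [H2]. Also, $\tilde1$ is the discrete structure.

For (B), let $\delta=\tilde1$ on $X+\{\infty\}$. Put $b(-,z)=\delta(-,z)$ for $z\in X$ and $b(-,\infty)=\top$. Transitivity at $\infty$ is automatic. By (E2), $\hat Tr(-,ez)$ depends only on $r(-,z)$. So for $z\in X$,
$$\hat Tb(\mathfrak X,\mathfrak y)\otimes\hat T1(\mathfrak y,ez)\le\hat Tb(\mathfrak X,ez)=\hat T\delta(\mathfrak X,ez)\le\delta(m\mathfrak X,z).$$
Thus $b$ is a lax algebra, and it has the properties in (B). ∎

For the rest of this section, $\mathcal C$ is admissible.

**Lemma 3.2.** *Let $A$ be injective.*

1. *Morphisms into $A$ extend along all initial morphisms.*
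2. *$A$ is a complete lattice, and pointwise meets of morphisms into $A$ are morphisms.*

*Proof.* 1. Let $i:B\to C$ be initial and $f:B\to A$ a morphism. Any section $s:i(B)\to B$ is a morphism on the subspace $i(B)$. By (O) and antisymmetry, $fsi=f$. Now extend $fs$ to $C$.

2. Extend the identity map, defined on the discrete object on $A$, to the object given by (B). The image $\top$ of $\infty$ is greatest in $A$. Constant maps with value $\top$ are morphisms, since they factor through an indiscrete point. This settles empty meets.

For $J\ne\emptyset$, let $W\subseteq A^J$ be the subspace of families having a least member. The map $\min:W\to A$ lies below every projection and agrees at each point with some projection. By (L) it is a morphism, so it extends to a morphism $\mu:A^J\to A$.

Let $w\in A^J$. Comparing $w$ with the family equal to $w_j$ at $j$ and $\top$ elsewhere gives $\mu(w)\le w_j$. Comparing $w$ with constant families shows that every lower bound of the $w_j$ lies below $\mu(w)$. So the morphism $\mu$ is the meet map. ∎

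Given an object $C$, an injective $A$, and maps $j:X\to C$ and $f:X\to A$ from a set $X$, there is therefore a least morphism $L_jf:C\to A$ with $f\le(L_jf)j$. We write $\operatorname{cl}f=L_1f$ for the least morphism above a map $f:C\to A$.

A *schema* over $X$ is a triple $t=(C,j,z)$ with $j:X\to C$ and $z\in C$. It defines a monotone operation on every injective:
$$t^A(f)=(L_jf)(z).$$
Identify two schemas if their operations agree on all injectives.

Give $X+1$ the initial structure along $(j,z):X+1\to C$. By Lemma 3.2(1), the resulting schema is equivalent to $t$. The schemas over $X$, up to equivalence, therefore form a **set** $IX=I_{\mathcal C}X$.

We construct schemas by *imposing conditions*. Let $E$ be a set, and consider conditions on maps $g:E\to A$ of two kinds:

- $gp\le gq$, for given $p,q\in E$;
- $gu$ is a morphism, for a given object $C$ and map $u:C\to E$.

Give $E$ the initial structure for all maps into injectives that satisfy the chosen conditions. By (O) and initiality, $1_E$ satisfies them too. So the morphisms from $E$ to an injective are exactly the maps satisfying the conditions.

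**Lemma 3.3.** *$I$ is a monad in $\mathbf{PE}_2$, and every injective is an $I$-algebra with operations $t^A$.*

*Proof.* For $M\subseteq X$, impose $gx\le gz$ for $x\in M$ on the set $X+\{z\}$. The resulting operation is $f\mapsto\bigvee_{x\in M}fx$. This provides joins and projections.

For substitution, take $t=(C,j,z)\in IY$ and $s_y=(C_y,j_y,z_y)\in IX$ for $y\in Y$. On $X+C+\coprod_yC_y$, require that $g$ restrict to morphisms on $C$ and each $C_y$, and that
$$gx\le g(j_yx),\qquad g(z_y)\le g(jy).$$
The least such $g$ with $f\le g|_X$ is $f$ on $X$, is $L_{j_y}f$ on $C_y$, and is $L_j(y\mapsto s_y^A(f))$ on $C$. Its value at $z$ is $t^A(y\mapsto s_y^A(f))$.

The monad and algebra laws hold because substitution is composition of operations. The join operations define $P\to I$ and induce the pointwise order on $IX$. Since operations are monotone, $I$ is power-enriched. ∎

**Lemma 3.4.** *Let $u:A\to A'$ be a map between injectives.*

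1. *$u$ is a morphism if and only if $t^{A'}(uf)\le u(t^A(f))$ for all $t$ and $f$.*
2. *$u$ is an $I$-homomorphism if and only if it is a morphism with a right adjoint that is also a morphism.*

*Proof.* 1. If $u$ is a morphism, minimality gives $L_j(uf)\le uL_jf$. Conversely, the inequalities give $\operatorname{cl}u\le u\operatorname{cl}1_A=u$.

2. Suppose $u\dashv w$ are morphisms. For a morphism $g:C\to A'$,
$$uL_jf\le g\iff L_jf\le wg\iff f\le wgj\iff uf\le gj.$$
Hence $uL_jf=L_j(uf)$.

Conversely, a homomorphism $u$ is a morphism by part 1. It preserves joins, so it has a right adjoint map $w$. Then $u\operatorname{cl}w=\operatorname{cl}(uw)\le\operatorname{cl}1=1$. So $\operatorname{cl}w\le w$, and $w$ is a morphism. ∎

**Theorem 3.5.** *The category $\operatorname{Inj}\mathcal C$ of injectives and left adjoint morphisms is concretely isomorphic to $\mathbf{Set}^I$.*

*Proof.* By Lemma 3.4, the functor $\operatorname{Inj}\mathcal C\to\mathbf{Set}^I$ is fully faithful. It is injective on objects, since two structures coincide when the identity is a morphism in both directions. We show that its image is closed under products, subalgebras and quotients.

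*Products.* A product of injectives is injective, and $L_jf$ is computed coordinatewise.

*Subalgebras.* Let $A'$ be a subalgebra of an injective $A$. Define $p:A\to A$ by $p(x)=\bigvee\{y\in A':y\le x\}$. The map $\operatorname{cl}p$ takes values in $A'$, since its values are operations applied to elements of $A'$. Also $\operatorname{cl}p\le\operatorname{cl}1=1$. Hence $\operatorname{cl}p=p$.

So the subspace $A'$ is a retract of $A$, and is injective. The inclusion is left adjoint to the retraction, so it is a homomorphism.

*Quotients.* Let $q:A\to A'$ be a surjective homomorphism from an injective to an $I$-algebra. It has a right adjoint map $w$ with $qw=1$. For the schema $c_z=(A,1,z)$,
$$q(c_z^A(wq))=c_z^{A'}(qwq)=c_z^{A'}(q)=q(c_z^A(1))=qz.$$
Thus $\operatorname{cl}(wq)\le wq$, so $wq$ is a morphism. Give $A'$ the initial structure along $w$. Then $A'$ is a retract of $A$, and $q\dashv w$ are morphisms. So $q$ is a homomorphism for the operations of the injective $A'$. As $q$ is surjective, these are the given operations.

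Finally, choose for each pair of distinct elements of $IX$ an evaluation $t\mapsto t^A(f)$ separating them. This embeds the algebra $IX$ in a product of injectives. Every algebra is a quotient of some $IX$. ∎

An *interpretation* $\Phi:\mathcal D\to\mathcal C$ between admissible categories is a concrete functor that leaves preorders unchanged and preserves initial sources and injectives. It restricts to $\operatorname{Inj}\mathcal D\to\operatorname{Inj}\mathcal C$. So it induces a morphism $\theta_\Phi:I_{\mathcal C}\to I_{\mathcal D}$ of $\mathbf{PE}_2$.

**Proposition 3.6.** *Suppose $\mathcal D$ has enough injectives. Then $\Phi\mapsto\theta_\Phi$ is a bijection onto $\mathbf{PE}_2(I_{\mathcal C},I_{\mathcal D})$. If $\theta_\Phi$ has surjective components, then $\Phi$ is a full embedding. Its image consists of the objects with an initial morphism into $\Phi A$ for some injective $A$.*

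*Proof.* An interpretation is determined by its values on injectives, hence by $\theta_\Phi$.

Conversely, $\theta:I_{\mathcal C}\to I_{\mathcal D}$ turns each injective $A$ of $\mathcal D$ into an injective $\theta^*A$ of $\mathcal C$ with the same order. This assignment preserves products. By Lemma 3.4(1), it preserves all morphisms between injectives.

For $D\in\mathcal D$, choose an initial morphism $i:D\to A$ into an injective. Let $\Phi D$ carry the initial structure along $i$ from $\theta^*A$. Any morphism $f$ from $D$ to an injective $A'$ factors through $i$, so $f:\Phi D\to\theta^*A'$ is a morphism. It follows that $\Phi D$ is independent of $i$, that $\Phi$ is a functor, and that $\Phi A=\theta^*A$. By (O), preorders are unchanged.

Let $(f_\lambda:D\to D_\lambda)$ be initial. We may assume it is set-indexed, because $D$ carries only a set of structures. Choose initial morphisms $D_\lambda\to A_\lambda$ into injectives. Then $D\to\prod A_\lambda$ is initial, and hence so is $\Phi D\to\prod\theta^*A_\lambda$. Therefore $(f_\lambda:\Phi D\to\Phi D_\lambda)$ is initial. This proves bijectivity.

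Now let $\theta$ be surjective. By Lemma 3.4(1), every morphism $\theta^*A\to\theta^*A'$ is a morphism $A\to A'$. Given $f:\Phi D\to\Phi D'$, choose initial morphisms $i:D\to A$ and $i':D'\to A'$. Injectivity in $\mathcal C$ gives $i'f=gi$ for a morphism $g:\theta^*A\to\theta^*A'$. Thus $i'f$, and therefore $f$, is a morphism of $\mathcal D$. So $\Phi$ is full, and hence injective on objects. The description of its image follows from preservation of initial lifts. ∎

## 4. Recognizing Kleisli monoids

A *$T$-module* is a $V$-module $A$ with a $T$-algebra structure $h$ such that
$$\hat T(\hom)(\mathfrak x,\mathfrak y)\le\hom(h\mathfrak x,h\mathfrak y).\tag{8}$$
Homomorphisms preserve both structures. As in [MT, III.5], define $KA=(A,a)$ by $a(\mathfrak x,y)=\hom(h\mathfrak x,y)$. This is a lax algebra by (E2), (8) and $h\cdot Th=h\cdot m$. It determines the $T$-module $A$.

A homomorphism $u:A\to A'$ is a morphism $KA\to KA'$. Its right adjoint $w$ is also a morphism, since (4) gives
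$$a(Tw\,\mathfrak y,wy)=a'(T(uw)\mathfrak y,y)\ge a'(\mathfrak y,y).$$

For $S\in\mathbf{PE}_V$, a monad morphism $\alpha:T\to S$ is a lax morphism $T\to GS$ precisely when
$$\bigvee_{\mathfrak x}\alpha\mathfrak x*\hat Tr(\mathfrak x,\mathfrak y)\le(\alpha\mathfrak y)[r^\flat]\tag{9}$$
for all $r$ and $\mathfrak y$. Call $\alpha$ *exact* if equality always holds. Identities $GS\to GS$ are exact by (5). An exact morphism followed by a morphism of $\mathbf{PE}_V$ is exact.

For an $S$-algebra $A$, let $A_\alpha$ be its $V$-module with the $T$-algebra structure obtained through $\alpha$.

**Lemma 4.1.**

1. *$\alpha$ is a lax morphism if and only if every $A_\alpha$ is a $T$-module. In that case $\alpha^*KA=KA_\alpha$.*
2. *If $\alpha$ is exact, then every $KA_\alpha$ is injective.*

*Proof.* Let $h$ be the structure map of $A_\alpha$. For $f:X\to A$ put $(f*r)(y)=\bigvee_x fx*r(x,y)$. Evaluating (9) at $f$ gives
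$$\bigvee_{\mathfrak x}h(Tf\,\mathfrak x)*\hat Tr(\mathfrak x,\mathfrak y)\le h(T(f*r)\mathfrak y),\tag{10}$$
with equality if $\alpha$ is exact.

1. Taking $f=1$ and $r=\hom$ in (10) gives (8). Conversely, $r(x,y)\le\hom(ex,r^\flat y)$ in $SX$. So (E2) and (8) for $SX$ give $\hat Tr(\mathfrak x,\mathfrak y)\le\hom(\alpha\mathfrak x,(\alpha\mathfrak y)[r^\flat])$. The last assertion is immediate.

2. Let $i:(X,c)\to(Y,b)$ be an embedding and $f:(X,c)\to KA_\alpha$ a morphism. Put $f'=h\cdot Tf$ and
$$g(y)=\bigvee_{\mathfrak x\in TX}f'(\mathfrak x)*b(Ti\,\mathfrak x,y).$$
Then $gi\le f$ because $f$ is a morphism, and $gi\ge f$ by taking $\mathfrak x=ex$. Equality in (10), for $f'$ and $r=b\cdot Ti$, gives
$$\begin{aligned}
h(Tg\,\mathfrak y)*b(\mathfrak y,y)&=\bigvee_{\mathfrak X}f'(m\mathfrak X)*\big(\hat Tb(TTi\,\mathfrak X,\mathfrak y)\otimes b(\mathfrak y,y)\big)\\
&\le\bigvee_{\mathfrak X}f'(m\mathfrak X)*b(Ti(m\mathfrak X),y)\le g(y).
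\end{aligned}$$
So $g$ is a morphism extending $f$. ∎

The next proposition is essentially Seal's theorem [S]. We prove the form we need.

**Proposition 4.2.** *For $S\in\mathbf{PE}_V$, the category $\mathcal C_{GS}$ has enough injectives, and $K:\mathbf{Set}^S\to\operatorname{Inj}\mathcal C_{GS}$ is an isomorphism.*

*Proof.* Each $KA$ is injective by Lemma 4.1. For a Kleisli monoid $(X,\nu)$,
$$\hom(t[\nu],\nu x)=\hom(t,\nu x).$$
Here $\le$ follows from $t\le t[\nu]$. The reverse follows by applying the homomorphism $(-)[\nu]$, which fixes $\nu x$. So $\nu:X\to K(SX)$ is an initial morphism.

The functor $K$ corresponds to a monad morphism $\theta:I\to S$ with $(\theta t)^A=t^{KA}$. We show that $\theta$ is bijective.

For $f:X\to A$, the homomorphism $s\mapsto s^A(f)$ is a morphism $K(SX)\to KA$ extending $f$. If $g$ is any morphism with $f\le ge$, then $s^A(f)\le s^A(ge)\le g(s)$; the second inequality is the morphism condition at $(Se(s),s)$. Therefore $\theta(K(SX),e,s)=s$, and $\theta$ is surjective.

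Every injective $B$ is a retract of some $KA$, by the first paragraph. Write $i:B\to KA$ and $p:KA\to B$, with $pi=1$. Lemma 3.4(1) gives
$$t^B(f)\le p(t^{KA}(if))\le pi(t^B(f))=t^B(f).$$
So operations are determined by their values on the objects $KA$, and $\theta$ is injective. ∎

**Theorem 4.3.** *For admissible $\mathcal C$, the category $I_{\mathcal C}\text{-}\mathbf{Mon}$ is isomorphic to the full subcategory of objects having an initial morphism into an injective.*

*Consequently, a concrete category whose objects carry preorders is isomorphic, over preordered sets, to $S\text{-}\mathbf{Mon}$ for some $S\in\mathbf{PE}_2$ if and only if it is admissible and has enough injectives. In that case $S\cong I_{\mathcal C}$.*

*Proof.* By Lemma 2.1 and Propositions 3.1 and 4.2, $S\text{-}\mathbf{Mon}$ is admissible, has enough injectives, and has monad of operations $S$. Apply Proposition 3.6 to $\mathcal D=I_{\mathcal C}\text{-}\mathbf{Mon}$ and the isomorphism $I_{\mathcal C}\cong I_{\mathcal D}$. ∎

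**Proof of Theorem B.** Put $I_T=I_{\mathcal C_T}$. Monadicity is Theorem 3.5.

Kleisli monoids of $P_V$ are just $V$-categories. By Proposition 4.2, injective $V$-categories are therefore $V$-modules, equipped with $\hom$. By Proposition 3.1, $a\mapsto a_0$ is an interpretation, so it induces $P_V\to I_T$. This makes $I_T$ an object of $\mathbf{PE}_V$, with $\hom=a_0$ on each injective.

Theorem 4.3 gives 2⇒3, and Lemma 2.1 gives 3⇒1. For 1⇒2, Lemma 2.2 and Proposition 4.2 show that $\mathcal C_{T'}$ has enough injectives. It remains to show that this property of admissible categories is invariant under equivalence.

In a topological category over $\mathbf{Set}$, embeddings are the regular monomorphisms. We claim that having enough injectives is equivalent to every object embedding in an object that is injective for regular monomorphisms.

If $C\to A$ is initial and $A$ is injective, then $C$ embeds in $A\times D$, where $D$ is indiscrete on $C+1$. This product is injective for embeddings.

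Conversely, let $E$ be injective for embeddings. Choose a subspace $A$ of representatives for the equivalence $x\le y\le x$, and let $p:E\to A$ select representatives. By (L), a map pointwise equivalent to a morphism is a morphism. So $p$ is an initial morphism and a retraction, and $A$ is an injective. This proves the claim. ∎

## 5. Proof of Theorem A

### Construction of $F$

For $\mathfrak x\in TX$ and $v\in V$, there is an operation $\langle\mathfrak x,v\rangle\in I_TX$ such that, on every injective $(A,a)$,
$$\langle\mathfrak x,v\rangle^A(f)\le y\iff v\le a(Tf\,\mathfrak x,y).\tag{11}$$
To obtain it, impose the condition $v\le a(T(g|_X)\mathfrak x,gz)$ on the set $X+\{z\}$. Initial structures inherit this condition, so the construction before Lemma 3.3 applies. Then (4) gives (11).

Consider the equations
$$\langle\mathfrak x,v\rangle=\langle\mathfrak x,k\rangle*v,\qquad\langle m\mathfrak X,k\rangle=\langle\mathfrak X,k\rangle[\langle-,k\rangle],\tag{12}$$
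for all $X$, $\mathfrak x\in TX$, $\mathfrak X\in TTX$ and $v\in V$. By Birkhoff's theorem for monads on sets [M], the $I_T$-algebras satisfying (12) are the algebras of a quotient monad
$$I_T\twoheadrightarrow FT.$$
Its operations are monotone, so $FT\in\mathbf{PE}_V$.

**Lemma 5.1.** *$\mathbf{Set}^{FT}$ is the full subcategory of $T$-modules $A$ for which $KA$ is injective.*

*Proof.* On an injective $(A,a)$, let $h\mathfrak x$ be the least $y$ with $k\le a(\mathfrak x,y)$. It exists by (11). We have $he=1$ and $\langle\mathfrak x,k\rangle^A(f)=h(Tf\,\mathfrak x)$.

The first family in (12) says $a(\mathfrak x,y)=\hom(h\mathfrak x,y)$. The second says $h\cdot m=h\cdot Th$. When both hold, (3) with $z=h\mathfrak y$ gives (8). Conversely, every injective of the form $KA$ satisfies both families.

An $I_T$-homomorphism preserves $h$ and the $V$-module structure, since these are given by operations. A $T$-module homomorphism is a left adjoint morphism, hence an $I_T$-homomorphism. ∎

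Forgetting to $T$-algebras defines a monad morphism $\eta:T\to FT$.

### Part 1

Let $S\in\mathbf{PE}_V$. By Lemma 4.1(1) and Proposition 4.2, a monad morphism $\alpha:T\to S$ belongs to $\mathbf{Ext}_V(T,GS)$ exactly when every $A_\alpha$ is a $T$-module with $KA_\alpha$ injective.

In particular, exact morphisms belong to $\mathbf{Ext}_V$. Morphisms of $\mathbf{PE}_V$ are exact, so $G$ is a functor.

By Lemma 5.1, the elements of $\mathbf{Ext}_V(T,GS)$ correspond bijectively to concrete functors $\mathbf{Set}^S\to\mathbf{Set}^{FT}$ that leave the underlying $V$-modules unchanged. These functors correspond to the morphisms $FT\to S$ of $\mathbf{PE}_V$. Thus
$$\mathbf{PE}_V(FT,S)\longrightarrow\mathbf{Ext}_V(T,GS),\qquad\theta\mapsto\theta\eta,$$
is a bijection. Hence $F\dashv G$, with unit $\eta$.

**Lemma 5.2.** *If $\alpha:T\to GS$ is a lax morphism and $\alpha^*$ is an isomorphism, then $\alpha=\theta\eta$ for an isomorphism $\theta:FT\to S$.*

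*Proof.* The isomorphism $\alpha^*$ preserves injectives, so $\alpha=\theta\eta$ for some $\theta$. The composite
$$\mathbf{Set}^S\xrightarrow{\ \theta^*\ }\mathbf{Set}^{FT}\subseteq\operatorname{Inj}\mathcal C_T$$
is the isomorphism $\alpha^*K$. So $\theta^*$, and hence $\theta$, is invertible. ∎

Taking $\alpha=1_{GS}$ shows that the counit is invertible. So $G$ is fully faithful.

### Part 2

For weakly associative $T$, Lemmas 2.2 and 5.2 identify the unit with $\iota_T:T\to G\Pi_T$. It is exact by (6).

Let $\alpha:R\to T$ be a monad morphism between weakly associative extensions. By Lemma 2.2, $\alpha$ belongs to $\mathbf{Ext}_V$ if and only if $\iota_T\alpha$ does.

If $\iota_T\alpha$ belongs to $\mathbf{Ext}_V$, it factors as $\theta\iota_R$ with $\theta$ in $\mathbf{PE}_V$, so it is exact. Conversely, exact morphisms belong to $\mathbf{Ext}_V$. By (6), exactness of $\iota_T\alpha$ means
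$$\overline{\hat Rr\cdot\alpha_X^\circ}=\alpha_Y^\circ\cdot\hat Tr\qquad\text{for all }r:X\nrightarrow Y.$$
The right side is unitary, and $\bar\varphi$ and $\varphi^\#$ determine each other. So this condition is equivalent to
$$(\hat Rr\cdot\alpha_X^\circ)^\#=(\alpha_Y^\circ\cdot\hat Tr)^\#.$$
By (7), the right side is $(m_Y\cdot T\alpha_Y)^\circ\cdot\hat Tr$. By (E2) and (2), the left side is
$$\hat T\hat Rr\cdot(T\alpha_X)^\circ\cdot\hat T1_{TX}\cdot m_X^\circ\cdot\hat T1_X=\hat T\hat Rr\cdot(m_X\cdot T\alpha_X)^\circ\cdot\hat T1_X.$$
The condition is therefore (1).

### Part 3

The functor $\eta^*$ is an interpretation whose monad morphism is the quotient $I_T\to FT$. By Proposition 3.6, it is a full embedding.

Suppose $\alpha:T\to T'$ is a lax morphism, $T'$ is weakly associative, and $\alpha^*$ is invertible. Then $(\iota_{T'}\alpha)^*$ is invertible, and Lemma 5.2 shows that $\eta^*$ is too. For the converse, take $\alpha=\eta$ and use Lemma 2.1. ∎

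I do not know whether $I_T\to FT$ is always invertible. None of the results depends on this.

## 6. Sharpness

**Proposition 6.1.** *There is $S\in\mathbf{PE}_2$ such that $GS$ is not associative and $S\not\cong\Pi_T$ for every associative extension $T$ over $2$. Hence $\Pi:2\text{-}\mathbf{LaxExt}\to\mathbf{PE}_2$ has no fully faithful right adjoint.*

*Proof.* For $S\in\mathbf{PE}_2$ and $t\in S1$, put $t^\downarrow=t[\bigvee_{t'\le t}e(t')]\in SS1$. Consider the following property.

> **(R)** For all $s,t\in S1$ with $s\le t[t]$, there is $\Phi\le t^\downarrow$ with $m\Phi=s$.

*If $GS$ is associative, then $S$ satisfies (R).* For $\Psi=t[e(t)]$ we have $m\Psi=t[t]$. Also $\check S\check S1$ relates $\Phi$ to $\Psi$ exactly when $\Phi\le t^\downarrow$. So (R) follows from $\check S\check S1\cdot m^\circ=m^\circ\cdot\check S1$.

*If $T$ is associative over $2$, then $\Pi=\Pi_T$ satisfies (R).* Regard $s$ and $t$ as subsets of $T1$. Here $t[t]=t\cdot\hat Tt\cdot m^\circ$. For each $\mathfrak x\in s$, choose $\mathfrak X$ and $\mathfrak y\in t$ with $m\mathfrak X=\mathfrak x$ and $\mathfrak X\,(\hat Tt)\,\mathfrak y$. Then
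$$\iota\mathfrak X\le(\iota\mathfrak y)[t^\flat]\le t\Big[\bigvee_{\mathfrak z\in t}e(\mathfrak z)\Big]\quad\text{in }\Pi T1.$$
Applying $\Pi\iota_1$ gives $\Phi_{\mathfrak x}\le t^\downarrow$ with $m\Phi_{\mathfrak x}=\iota\mathfrak x$. Take $\Phi=\bigvee_{\mathfrak x\in s}\Phi_{\mathfrak x}$.

*A monad violating (R).* Let $W=\{0,1,2,3,4\}$ with its usual order and $a\otimes b=\min(ab,4)$. This is a quantale with unit $1$. Regard $S=P_W$ as an object of $\mathbf{PE}_2$, so that $S1=W$.

Take $t=2$ and $s=3\le4=t[t]$. The function $t^\downarrow\in W^W$ equals $2$ on $\{0,1,2\}$ and $0$ elsewhere. For $\Phi\le t^\downarrow$,
$$m\Phi=\max_a\,a\otimes\Phi(a)\in\{0,1,2,4\}.$$
So $m\Phi\ne3$. ∎

**Proposition 6.2.** *Let $V$ have at least two elements. If all lax morphisms are admitted, then $G$ has no left adjoint. A universal arrow already fails to exist at an associative extension.*

*Proof.* Let $TX=\mathbb N\times X$, with multiplication given by addition. Let $\hat Tr((n,x),(n',y))$ be $r(x,y)$ if $n=n'$, and $\bot$ otherwise. This extension is associative. Suppose $\gamma:T\to GS$ is universal.

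Choose a cardinal $\kappa>|S\emptyset|$. On the $V$-module $A=V^\kappa$, define $u(\phi)(\beta)=\bigwedge_{\delta<\beta}\phi(\delta)$. The map $u$ is monotone, and $u(\phi)*v\le u(\phi*v)$.

The monotone maps $A^X\to A$ form a monad $D\in\mathbf{PE}_V$ under substitution. Sending $(n,x)$ to $f\mapsto u^n(fx)$ defines a monad morphism $T\to D$. It satisfies (9), by the two properties of $u$. So it equals $\theta\gamma$ for some $\theta:S\to D$ in $\mathbf{PE}_V$.

The image of $S\emptyset\to D\emptyset=A$ is then closed under joins and under $u$. Let $\phi_\beta$ be $\top$ below $\beta$ and $\bot$ elsewhere. We have $\phi_0=\bot$ and $u\phi_\beta=\phi_{\beta+1}$, and at limit ordinals $\phi_\beta$ is the join of its predecessors. So the image contains $\kappa$ distinct elements, a contradiction. ∎

## 7. Ultrafilters and two further examples

**Proof of Theorem C.** The implication 3⇒1 is immediate.

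*1⇒2.* A completely distributive lattice is a $U$-algebra under
$$\lim\mathfrak v=\bigvee_{B\in\mathfrak v}\bigwedge B=\bigwedge_{B\in\mathfrak v}\bigvee B$$
(see [H1]). This makes $V$ a $U$-module, because
$$\hat U(\hom)(\mathfrak x,\mathfrak y)\le\bigwedge_{B\in\mathfrak x,\,B'\in\mathfrak y}\hom\big(\textstyle\bigwedge B,\bigvee B'\big)=\hom(\lim\mathfrak x,\lim\mathfrak y).$$

We claim that for every injective $(A,a)$ and $x\in A$, the map $\ell_x:KV\to A$, $v\mapsto x*v$, is a morphism. Fix $v_0\in V$. The restriction of $\ell_x$ to $\{k,v_0\}$ is a $V$-functor. It is a morphism because ultrafilters on finite sets are principal. Extend it to a morphism $g:KV\to A$. Then $v=\hom(k,v)\le\hom(x,gv)$, so $\ell_x\le g$, with equality at $v_0$. The claim follows from (L).

Now choose an initial morphism $i:KV\to A$ into an injective, and put $x=i(k)$. For every $u\in V$ we have $\hom(x,iu)=u$. Hence $x*u\le iu$, and so
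$$\hom(x,x*u)=u.\tag{13}$$

Let $w\in V$ and let $D\subseteq V$ be codirected. Choose an ultrafilter $\mathfrak v$ containing the sets $\{d'\in D:d'\le d\}$ for $d\in D$. Then $\lim\mathfrak v=\bigwedge D$. Since $\ell=\ell_{x*w}$ is a morphism,
$$k\le a\big(U\ell(\mathfrak v),\ell(\textstyle\bigwedge D)\big).$$
Every member of $\mathfrak v$ meets $D$, so (13) gives
$$\hat Ua_0(ex,U\ell(\mathfrak v))=\bigwedge_{B\in\mathfrak v}\bigvee_{v\in B}w\otimes v\ \ge\ \bigwedge_{d\in D}w\otimes d.$$
By (3) and (13),
$$\bigwedge_{d\in D}w\otimes d\le\hom\big(x,\ell(\textstyle\bigwedge D)\big)=w\otimes\bigwedge D.$$
The reverse inequality holds by monotonicity.

*2⇒3.* Write $t\ll v$ if every set with join at least $v$ contains an element at least $t$. By complete distributivity, $v=\bigvee\{t:t\ll v\}$.

Let $t\ll\hat U(s\cdot r)(\mathfrak x,\mathfrak z)$. The sets
$$\{(x,y,z)\in A\times Y\times C:\ t\le r(x,y)\otimes s(y,z)\}\qquad(A\in\mathfrak x,\ C\in\mathfrak z)$$
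form a proper filter base. Extend it to an ultrafilter, and let $\mathfrak y$ be its middle projection. For all $A\in\mathfrak x$, $B,B'\in\mathfrak y$ and $C\in\mathfrak z$,
$$t\le\Big(\bigvee r(A\times B)\Big)\otimes\Big(\bigvee s(B'\times C)\Big).$$
Taking codirected meets gives $t\le\hat Ur(\mathfrak x,\mathfrak y)\otimes\hat Us(\mathfrak y,\mathfrak z)$. So $\hat U$ preserves composition.

Next let $t\ll\hat Ur(\mathfrak x,m\mathfrak Y)$, and put $r_t=\{(x,y):t\le r(x,y)\}$. Barr's extension $\bar U$, the case $V=2$, relates $\mathfrak x$ to $m\mathfrak Y$ along $r_t$. That extension is associative [MT, III.1.12]. So there is $\mathfrak X$ with $m\mathfrak X=\mathfrak x$ and $\mathfrak X\,(\bar U\bar Ur_t)\,\mathfrak Y$. Applying $\bar U(r_t)\subseteq(\hat Ur)_t$ twice gives $t\le\hat U\hat Ur(\mathfrak X,\mathfrak Y)$. Hence $\hat U$ is associative. ∎

**Example 7.1 (presheaves do not suffice).** Let $V=2$ and $TX=X^2$, with $ex=(x,x)$ and $m((x_1,x_2),(x_3,x_4))=(x_1,x_4)$. Put $\hat Tr=r\times r$, and write $\mathfrak x\to z$ for a lax algebra structure.

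By reflexivity and transitivity, $\{\mathfrak x:\mathfrak x\to z\}$ is a rectangle containing $(z,z)$. It follows that lax algebras are pairs of preorders, with $(x_1,x_2)\to z$ if and only if $x_1\le_1z$ and $x_2\le_2z$.

This isomorphism is induced by the lax morphism $T\to G(P\times P)$ sending $(x_1,x_2)$ to $(\{x_1\},\{x_2\})$. By Lemma 5.2, $FT\cong P\times P$. So $FT(1)$ has four elements, although there are only two relations $T1\nrightarrow1$.

**Example 7.2 (too few injectives over $2$).** On $TX=\mathbb N\times X$, let $(n,x)\,\hat Tr\,(n',y)$ hold when $n'\ge2$, or when $n=n'$ and $x\,r\,y$. This satisfies (E1)–(E3).

Let $B=\{p,q\}$ have only the convergences $(0,p)\to p$, $(0,q)\to q$ and $(1,p)\to q$. It is a lax algebra in which $\{q\}$ is discrete. So in an injective, every point $z$ satisfies $(1,y)\to z$ for some $y$.

Applying this twice gives $(2,x)\to z$ for some $x$, and then everything converges to $z$. Thus all injectives are indiscrete singletons, and $B$ has no initial morphism into one. By Theorem B, $\mathcal C_T$ is not equivalent to any category of Kleisli monoids.
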